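\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remi}[thm]{Reminder}
\newtheorem{nota}[thm]{Notation}

\DeclareMathOperator{\en}{end}
\DeclareMathOperator{\beg}{beg}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\gendeg}{gendeg}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
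\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}

\begin{document}

\title[Fibonacci bounds for deficiency modules]
{Fibonacci bounds for the regularity of deficiency modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a finitely generated graded module over a Noetherian
homogeneous ring with Artinian local base ring $R_0$, and let $K^i(M)$ be
its $i$-th deficiency module. Brodmann, Jahangiri and Linh bounded
$\reg(K^i(M))$ in terms of the dimension, the beginning and the cohomology
diagonal of $M$.

We show that for $i\ge2$ the first $i$ diagonal values suffice. If $R_0$
contains a field, our bound is a polynomial in these values whose degree is
the $i$-th Fibonacci number. This degree is optimal for $i\le 4$, and no
degree below $3^{\lfloor (i-1)/3\rfloor}$ is possible. For arbitrary $R_0$
we obtain degree $2^{i-1}$. We also replace the exponent $2^{n-2}$ in the
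classical regularity bound for ideals in $n$ variables by the $(n-1)$-st
Fibonacci number.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the following question.

\begin{quote}\itshape
How fast can the regularity of a deficiency module grow with the
cohomology diagonal?
\end{quote}

Let $R$ be a Noetherian homogeneous ring with Artinian local base ring
$R_0$, and let $M$ be a finitely generated graded $R$-module of dimension
$d$. Write $d^j_M(n)$ for the length of $H^j(\Proj R,\widetilde M(n))$. The
numbers $d^j_M(-j)$ form the \emph{cohomology diagonal} of $M$. The
deficiency module $K^i(M)$ is dual to $H^i_{R_+}(M)$, so its regularity
controls local cohomology in negative degrees.

Hoa and Hyry \cite{HH} bounded $\reg(K^i(M))$ for cyclic modules over a
polynomial ring. Brodmann, Jahangiri and Linh \cite[Theorem 3.6]{BJL}
proved in general that
\[
\reg(K^i(M))\le F^i_d\bigl(d^0_M(0),\dots,d^{d-1}_M(1-d),\beg(M)\bigr)
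\]
for certain recursively defined functions $F^i_d$. Their recursion shows
that $F^i_d(x,\dots,x,0)$ grows at least like $x^{(d-1)(i-1)!}$ for
$2\le i<d$. Over a field, Chardin, Ha and Hoa \cite[Theorem 3.5]{CHH} gave
a bound of degree $2^{d-2}$ in the value of the Hilbert polynomial at
$\reg^1(M)$. It rests on the bounds of Chardin, Fall and Nagel \cite{CFN}
for a module with given presentation.

To state our results, let $f_1=f_2=1$, $f_3=2$, $f_4=3$, $f_5=5,\dots$ be
the Fibonacci numbers, and put
\[
\Delta_i(M):=\sum_{j=0}^{i-1}\binom{i+1}{j+2}d^j_M(-j).
\]
The main result is the following (see Theorem \ref{main}).

\begin{quote}\itshape
If $R_0$ contains a field and $i\ge2$, then
\[\reg(K^i(M))\le(\Delta_i(M)+2)^{f_i}+i-3.\]
\end{quote}

The dimension, the beginning and the diagonal values with $j\ge i$ no
longer occur. The exponent grows like $(1.618\ldots)^i$. Without the
hypothesis on $R_0$ we prove a weaker bound in the same invariant (see
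Theorem \ref{artin}).

\begin{quote}\itshape
For all $R_0$ and all $i\ge 2$ we have
$\reg(K^i(M))\le(2\Delta_i(M)+2)^{2^{i-1}}+i-1$. Moreover
$\reg(K^1(M))\le\max\{d^0_M(0),1-\beg(M)\}$.
\end{quote}

As consequences, the exponent $2^{d-2}$ of \cite{CHH} drops to
$f_{\min\{i,d-1\}}$, and the cohomological postulation numbers get bounds
in closed form (see Corollaries \ref{reg2} and \ref{post}).

The Fibonacci numbers come from a bound for arbitrary presentations (see
Theorem \ref{pres}). For ideals it reads as follows.

\begin{quote}\itshape
A graded ideal of $k[z_1,\dots,z_n]$, $n\ge2$, which is generated in
degrees $\le\delta$, where $\delta\ge1$, has regularity at most
$(3\delta)^{f_{n-1}}-2$.
\end{quote}

The classical bound $(2\delta)^{2^{n-2}}$ is due to Galligo and Giusti in
characteristic zero and to Caviglia and Sbarra \cite{CS} in general.
Caviglia and De Stefani \cite{CD} sharpened it to $\delta^{2^{n-2}}$. Our
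proof follows Hermann's method \cite{He} of eliminating variables by
Cramer's rule. The closest precedent is due to Lazard \cite{L1,L2}, who
eliminated two variables at a time and obtained degree bounds for syzygies
with an exponent of order $(\sqrt3)^{\,n}$. (This result is quoted from
memory and is not used below.) Our gain comes from interleaving the two
procedures: we estimate ranks by removing one variable and degrees by
removing two.

Finally, let $\gamma(a)$ be the largest product of positive integers with
sum $a$, so that $\gamma(a)\ge3^{\lfloor a/3\rfloor}$. We prove the
following lower bound (see Theorem \ref{lower}).

\begin{quote}\itshape
For each $i\ge1$ and over each field there are modules $M$ with
$\beg(M)=0$ and diagonal $(x,0,0,\dots)$, with $x$ arbitrarily large, such
that $\reg(K^i(M))\ge c_i\,x^{\gamma(i-1)}$ for a constant $c_i>0$.
\end{quote}

The construction is of the type introduced by Mayr and Meyer \cite{MM} and
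applied to syzygies by Bayer and Stillman \cite{BS}. Yap's version \cite{Y}
spends two variables to square a degree, whereas ours spends three to cube
it. As $\gamma(i-1)=f_i$ for $i\le4$, this settles the order of growth for
$i\le 4$ over a field. For $i\ge5$ we do not determine the optimal exponent
(see Remark \ref{gap}).

\section{Preliminaries}

Here we fix notation, collect the known facts that we need, and prove a
lemma on restriction of scalars.

\begin{nota}
The ring $R=\bigoplus_{n\ge0}R_n$ is Noetherian and generated by $R_1$ over
the Artinian local ring $R_0$. The letters $M,N$ denote finitely generated
graded $R$-modules, and $k$ denotes a field. We write $\beg(M)$ and
$\en(M)$ for the infimum and the supremum of the degrees in which $M$ is
nonzero, $\gendeg(M)$ for the largest degree of a minimal generator, and
$p_M$ for the Hilbert polynomial. We put $\Gamma(M)=H^0_{R_+}(M)$ and
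\[
h^j_M(n)=\length_{R_0}H^j_{R_+}(M)_n,\qquad
\reg^s(M)=\sup_{j\ge s}\bigl(\en(H^j_{R_+}(M))+j\bigr).
\]
Thus $\reg(M)=\reg^0(M)$, and $d^j_M=h^{j+1}_M$ for $j\ge1$. We freely use
the inequality $\gendeg(M)\le\reg(M)$ and the usual estimates for
regularity in short exact sequences.
\end{nota}

\begin{remi}\label{def}
\emph{(Deficiency modules)} (A) The module $K^i(M)$ is the graded Matlis
dual of $H^i_{R_+}(M)$. It is finitely generated, and $K^i(M)_n$ has length
$h^i_M(-n)$. If $R=k[z_1,\dots,z_n]$, then $K^i(M)=\Ext^{n-i}_R(M,R(-n))$.
If $\dim(M)=i>0$, then $K^i(M)$ has positive depth \cite[Lemma 3.1]{BJL}.

(B) Put $M^\circ:=(M/\Gamma(M))_{\ge1}$. This module defines the same sheaf
as $M$ and vanishes in degrees $\le0$. Hence $K^0(M^\circ)=0$,
$K^i(M^\circ)\cong K^i(M)$ for $i\ge2$, and $h^1_{M^\circ}(n)=d^0_M(n)$ for
$n\le0$. In particular
\begin{equation}\label{diag}
\length K^{j+1}(M^\circ)_j=d^j_M(-j)\qquad\text{for all }j\ge0.
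\end{equation}
Moreover $K^1(M)$ embeds into $K^1(M^\circ)$, with cokernel dual to
$(M/\Gamma(M))/M^\circ$. Therefore
\begin{equation}\label{Kone}
\reg(K^1(M))\le\max\{\reg(K^1(M^\circ)),\,1-\beg(M)\}.
\end{equation}

(C) After the usual faithfully flat extension of $R_0$, which changes none
of our invariants, we may assume that the residue field is infinite. If
$R_0$ contains a field, it contains a coefficient field $k$. Replacing $R$
by $k\oplus R_+$ does not change our invariants either, so in this case we
may assume that $R_0$ is an infinite field.
\end{remi}

\begin{remi}\label{fr}
\emph{(Filter regular sequences)} (A) A form $l\in R_1$ is \emph{filter
regular} on $N$ if $0:_Nl$ has finite length. A sequence $l_1,\dots,l_m$ is
filter regular if each $l_j$ is filter regular on
$N/(l_1,\dots,l_{j-1})N$. General linear forms have this property when the
residue field is infinite. The Koszul homology $H_1(l_1,\dots,l_m;N)$ of
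such a sequence has finite length.

(B) If $l$ is filter regular on $N$, then $\reg^1(N)\le\reg(N/lN)$ and
$\en(\Gamma(N))=\en(0:_Nl)$. Thus
\begin{equation}\label{hyp}
\reg(N)\le\max\{\en(0:_Nl),\,\reg(N/lN)\}.
\end{equation}
If $t$ is an integer with $\reg(N/lN)\le t$ and $\gendeg(0:_Nl)\le t$, then
by \cite[Proposition 2.5]{BJL}
\begin{equation}\label{mum}
\reg(N)\le t+h^0_N(t).
\end{equation}

(C) If $l\in R_1$ is a non-zerodivisor on $N$, the dual of the long exact
cohomology sequence gives, for all $q\ge0$, exact sequences
\begin{equation}\label{seq}
0\to\bigl(K^{q+1}(N)/lK^{q+1}(N)\bigr)(1)\to K^q(N/lN)\to(0:_{K^q(N)}l)\to0.
\end{equation}
\end{remi}

The comparison of local cohomology in the next lemma is due to Nagel and
Schenzel \cite{NS}.

\begin{lem}\label{split}
Let $R_0=k$, let $l_1,\dots,l_m$ be filter regular on $N$, and let
$A=k[z_1,\dots,z_m]$ act on $N$ by $z_j\mapsto l_j$. Then $N$ is the direct
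sum of a finitely generated graded $A$-module $N'$ and a graded free
$A$-module. For $q<m$ we have $H^q_{A_+}(N')\cong H^q_{R_+}(N)$ as graded
$A$-modules.
\end{lem}

\begin{proof}
Let $F\to N$ be a minimal graded free cover over $A$, possibly of infinite
rank, and let $Z$ be its kernel. The space
$Z/A_+Z\cong H_1(l_1,\dots,l_m;N)$ has finite dimension. So $Z$ is finitely
generated and lies in the span of finitely many basis elements of $F$. This
gives the decomposition.

Let $q<m$ and $I=(l_1,\dots,l_m)R$. The free summand does not contribute to
$H^q_{A_+}$, so $H^q_{A_+}(N')=H^q_I(N)$. At a prime of the support of $N$
which contains $I$ but not $R_+$, the sequence $l_1,\dots,l_m$ is regular
on $N$. Hence $H^q_I(N)$ is $R_+$-torsion for all $q<m$. The spectral
sequence $H^p_{R_+}(H^q_I(N))\Rightarrow H^{p+q}_{R_+}(N)$ now gives
$H^q_I(N)\cong H^q_{R_+}(N)$ for these $q$.
\end{proof}

\section{Bounding Regularity in terms of a Presentation}

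In this section we view a module over a polynomial ring as a module over
fewer and fewer variables, and we follow the rank and the degrees of its
relations.

\begin{nota}\label{flag}
Put $A_m=k[z_1,\dots,z_m]$. Let $N$ be a finitely generated graded
$A_n$-module with $\beg(N)\ge0$ on which $z_1,\dots,z_n$ is filter regular.
For $1\le m\le n$ let $Z_m$ be the kernel of a minimal graded free cover of
$N$ over $A_m$, and set
\[
r_m:=\rank_{A_m}(Z_m),\qquad e_m:=\gendeg(Z_m)=\en(H_1(z_1,\dots,z_m;N)).
\]
The kernel of any graded surjection from a free $A_m$-module onto $N$ has a
direct summand isomorphic to $Z_m$. So its rank is at least $r_m$.
\end{nota}

The point of the next lemma is that removing two variables raises the
degrees hardly more than removing one. Its proof uses a determinantal
complex in the manner of Gruson, Lazarsfeld and Peskine \cite{GLP}.

\begin{lem}\label{step}
Let $2\le m\le n$, and let $\rho,\delta\ge1$ be integers with $r_m\le\rho$
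and $e_m\le\delta$. Then
\begin{enumerate}
\item[(a)] $r_{m-1}\le\rho\delta$;
\item[(b)] $e_{m-1}\le(\rho+1)\delta-1$;
\item[(c)] $e_{m-2}\le(\rho+2)\delta-2$, if $m\ge3$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $A=A_m$ and $Z=Z_m$. A free $A$-summand of $N$ affects none of the
numbers in question. By Lemma \ref{split} we may thus assume that $N$ is
finitely generated over $A$. We may also assume that $Z\neq0$ and
$\rho=r_m$. Let $\varphi\colon G\to F$ be a minimal presentation of $N$
over $A$. It has image $Z$, and $\beg(F)\ge0$ and $\gendeg(G)\le\delta$.

(a) Let $\fp=(z_1,\dots,z_{m-1})A$. The kernel of $Z/\fp Z\to F/\fp F$ is
$H_1(z_1,\dots,z_{m-1};N)$, which has finite length. So $\varphi$ has rank
$\rho$ modulo $\fp$. Choose a $\rho\times\rho$ submatrix
$\psi\colon G'\to F'$ of $\varphi$ with $\det\psi\notin\fp$, and put
$\widehat N=F/\varphi(G')$. The map $G'\to F$ is injective and remains so
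modulo $\fp$. Hence $H_1(z_1,\dots,z_{m-1};\widehat N)=0$, that is,
$\widehat N$ is free over $A_{m-1}$. It follows that $r_{m-1}$ is at most
the $A_{m-1}$-rank of $\ker(\widehat N\to N)=Z/\varphi(G')$.

The projection $F\to F'$ is injective on $Z$, because $Z$ is torsion-free
of rank $\rho$ and its image has rank $\rho$. So $Z/\varphi(G')$ embeds
into $\coker\psi$. By Nakayama's lemma, $\coker\psi$ is generated over
$A_{m-1}$ by
\[
\dim_k\bigl(\coker\psi\otimes_Ak[z_m]\bigr)=\deg\det\psi\le\rho\delta
\]
elements. This proves (a).

(b), (c) Let $c\in\{1,2\}$ with $c<m$. A bar denotes reduction modulo
$z_1,\dots,z_{m-c}$. Put
\[
L=\Proj\bar A\cong\PP^{c-1},\qquad
T=H_1(z_1,\dots,z_{m-c};N)=\Tor^A_1(N,\bar A).
\]
We must show that $T_t=0$ for $t>(\rho+c)\delta-c$.

Let $\cF,\cG,\cZ$ be the sheaves on $\PP^{m-1}$ defined by $F,G,Z$, and let
$U$ be the open set on which $\cZ$ is locally free. As $\cZ$ is
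torsion-free, the complement of $U$ has codimension at least two. As $T$
has finite length, $\widetilde N$ has depth at least $m-c$ at each point of
$L$ in its support. So it has projective dimension at most $c-1\le1$ there,
and therefore $L\subseteq U$.

Every line bundle on $U$ is a twist of $\cO_U$, and $H^0(U,\cO(t))=A_t$ for
all $t$. Write $\bigwedge^\rho\cZ|_U\cong\cO_U(-s)$. This bundle embeds
into $\bigwedge^\rho\cF|_U$, so $s\ge0$. The Buchsbaum--Rim complex of a
surjection of vector bundles is exact and locally split
\cite[Appendix A2.6]{E}. For $\cG\to\cZ$ it gives on $U$ an exact sequence
\begin{equation}\label{BR}
\textstyle
\bigl(\bigwedge^{\rho+2}\cG\bigr)\otimes\cZ^\vee(s)\longrightarrow
\bigl(\bigwedge^{\rho+1}\cG\bigr)(s)\longrightarrow\cG\longrightarrow\cZ
\longrightarrow0,
\end{equation}
which stays exact on $L$. Since $H^0(U,\cO(t))=A_t$, its second map comes
from a homomorphism of graded free $A$-modules
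\[
\textstyle\theta\colon E:=\bigl(\bigwedge^{\rho+1}G\bigr)(s)\longrightarrow G
\qquad\text{with }\varphi\theta=0.
\]
Now $T$ is the quotient of $\ker\bar\varphi$ by the image of $\ker\varphi$.
Hence it suffices to show that $(\ker\bar\varphi)_t=(\im\bar\theta)_t$. The
map $\cZ|_L\to\cF|_L$ is injective, because its kernel is
$\widetilde T=0$. So by \eqref{BR} the complex $\bar E\to\bar G\to\bar F$
induces an exact sequence of sheaves on $L$.

If $c=1$, this says that the complex is exact after inverting $z_m$. As
$\gendeg(E)\le(\rho+1)\delta$, we have $\bar E_t=\bar E[z_m^{-1}]_t$ for
$t\ge(\rho+1)\delta$. This proves (b).

If $c=2$, then $L=\PP^1$, and the subsheaf $\cZ|_L$ of $\cF|_L$ is a sum of
line bundles of degree $\le0$. So the first term of \eqref{BR} restricts to
a sum of line bundles of degree $\ge-(\rho+2)\delta$. For
$t\ge(\rho+2)\delta-1$ the $t$-th twist of this sum has vanishing $H^1$,
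and so has every quotient of that twist. Hence each element of
$(\ker\bar\varphi)_t$ lifts to
$H^0\bigl(L,(\bigwedge^{\rho+1}\cG)(s+t)|_L\bigr)=\bar E_t$. This proves (c).
\end{proof}

\begin{thm}\label{pres}
Let $n\ge2$ and $\rho,\delta\ge1$. Let $\varphi\colon G\to F$ be a
homomorphism of finitely generated graded free $k[z_1,\dots,z_n]$-modules
with $\beg(F)\ge0$, $\gendeg(G)\le\delta$ and $\rank(\varphi)\le\rho$. Then
\[
\reg(\coker\varphi)\le
\max\bigl\{\gendeg(F),\ ((\rho+2)\delta)^{f_{n-1}}-3\bigr\}.
\]
\end{thm}

\begin{proof}
Put $N=\coker\varphi$ and $\sigma=(\rho+2)\delta\ge3$. After extending $k$
and choosing general coordinates we are in the situation of Notation
\ref{flag}, with $r_n\le\rho$ and $e_n\le\delta\le\sigma-2$. We claim that
\begin{equation}\label{fib}
r_{n-j}\le\sigma^{f_{j+1}}-2\quad\text{and}\quad
e_{n-j}\le\sigma^{f_j}-2\qquad\text{for }1\le j\le n-1.
\end{equation}
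Lemma \ref{step} with $m=n$ gives both inequalities for $j=1$, and the
second one for $j=2$. Suppose that both hold for some $j\le n-2$. Apply the
lemma with $m=n-j$ and with $\sigma^{f_{j+1}}-2$ and $\sigma^{f_j}$ in the
roles of $\rho$ and $\delta$. As $f_{j+1}+f_j=f_{j+2}$, part (a) gives the
first inequality for $j+1$. If $j\le n-3$, part (c) gives the second one
for $j+2$. So \eqref{fib} follows by induction.

In particular $e_m\le\sigma^{f_{n-1}}-2$ for all $m$. Put
$N_m=N/(z_1,\dots,z_m)N$. The long exact sequence of Koszul homology gives
a surjection
\[H_1(z_1,\dots,z_m;N)\to(0:_{N_{m-1}}z_m)(-1),\]
so that $\en(0:_{N_{m-1}}z_m)\le e_m-1$. Since $\reg(N_n)\le\gendeg(F)$,
the result follows by applying \eqref{hyp} $n$ times.
\end{proof}

\begin{cor}\label{ideal}
If $n\ge2$, $\delta\ge1$ and $\fa\subseteq k[z_1,\dots,z_n]$ is a graded
ideal generated in degrees $\le\delta$, then
$\reg(\fa)\le(3\delta)^{f_{n-1}}-2$.
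\end{cor}

\begin{proof}
Apply Theorem \ref{pres} with $F=k[z_1,\dots,z_n]$ and $\rho=1$.
\end{proof}

\section{Regularity of Deficiency Modules}

To apply Theorem \ref{pres} we realize truncations of the deficiency
modules as the homology of a linear complex. In \cite{CHH} such a complex
is obtained by truncating $M$ at its regularity. We need one whose ranks
are linear in the diagonal. The next lemma provides it. It is suggested by
the theory of Tate resolutions \cite{EFS}, but has a direct proof.

\begin{lem}\label{linear}
Let $A=k[z_1,\dots,z_n]$ and let $N$ be a finitely generated graded
$A$-module with $\beg(N)\ge1$. There is a complex $X$ of graded $A$-modules
with $X_p=A(1-p)^{\beta_p}$, such that for all $p$
\[
H_p(X)\cong K^p(N)_{\ge p-1}\qquad\text{and}\qquad
\beta_p\le\sum_{q=0}^p\binom{n}{p-q}\dim_kK^q(N)_{q-1}.
\]
\end{lem}

\begin{proof}
We consider bounded complexes $Y$ of finitely generated graded $A$-modules.
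An element of homological degree $p$ and internal degree $t$ is said to
have \emph{slope} $t-p$. The generators of the minimal free resolution of
$Y$ are counted by $\Tor^A(Y,k)$. There is a spectral sequence
$\Tor_a(H_q(Y),k)\Rightarrow\Tor_{a+q}(Y,k)$. Computing its terms by the
Koszul complex, we get
\begin{equation}\label{tor}
\dim_k\Tor_p(Y,k)_{p+s}\le\sum_q\binom n{p-q}\dim_kH_q(Y)_{q+s}.
\end{equation}
Call $Y$ \emph{admissible} if all slopes in $\Tor(Y,k)$ are $\le-1$.

Let $F$ be the minimal free resolution of $N$. Since $F_{n-p}$ is generated
in degrees $\ge n-p+1$, the complex with terms $\Hom_A(F_{n-p},A(-n))$ is
admissible. Its $p$-th homology is $K^p(N)$. We now remove the homology of
slope $\le-2$, one slope at a time.

Let $Y$ be an admissible minimal free complex, and suppose that the least
slope $s$ occurring in $H(Y)$ is $\le-2$. By \eqref{tor} all generators of
$Y$ have slope $\ge s$. So $A_+Y$, which contains the boundaries, has only
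slopes $>s$. Let $V$ be the space of cycles of slope $s$, viewed as a
complex with zero differential which is annihilated by $A_+$. Project $Y$
onto its part of slope $s$, and compose with a bigraded $k$-linear
retraction onto $V$. This is a surjection of complexes of $A$-modules
$Y\to V$. On homology it is the projection onto the part of slope $s$. Its
kernel $Y'$ therefore satisfies $H_q(Y')=H_q(Y)_{>q+s}$.

All of $\Tor(V,k)$ has slope $s$. In the exact sequence
\[\Tor_{p+1}(V,k)\to\Tor_p(Y',k)\to\Tor_p(Y,k)\]
the image of the first map thus has slope $s+1\le-1$. So $Y'$ is
admissible, and we replace $Y$ by the minimal free resolution of $Y'$.

After finitely many steps we reach an admissible minimal free complex $X$
with $H_p(X)\cong K^p(N)_{\ge p-1}$. By \eqref{tor} its generators have
slope $\ge-1$, hence exactly $-1$. The bound on $\beta_p$ is \eqref{tor}
with $s=-1$.
\end{proof}

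We can now prove the main result.

\begin{thm}\label{main}
Assume that $R_0$ contains a field, and let $i\ge2$. Then
\[
\reg(K^i(M))\le(\Delta_i(M)+2)^{f_i}+i-3.
\]
If $\dim(M)=i$, the exponent $f_i$ can be replaced by $f_{i-1}$.
\end{thm}

\begin{proof}
By Reminder \ref{def}(C) we may assume that $R_0=k$ is an infinite field.
Put $n=i$ if $\dim(M)=i$, and $n=i+1$ otherwise. Let $A=k[z_1,\dots,z_n]$
act on $M^\circ$ through a filter regular sequence of linear forms. If
$n=i$, then $M^\circ$ is finitely generated over $A$, and we put
$N=M^\circ$. If $n=i+1$, let $N$ be the finitely generated $A$-summand of
$M^\circ$ given by Lemma \ref{split}.

In both cases $\beg(N)\ge1$, and $K^q(N)\cong K^q(M^\circ)$ as graded
$A$-modules for $q\le i$. In particular $K^i(M)\cong K^i(N)$ is finitely
generated over $A$, and so it has the same regularity over $A$ as over $R$.

Let $(X,\partial)$ be the complex of Lemma \ref{linear}, and write
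$\Delta=\Delta_i(M)$. As $K^0(N)=0$, formula \eqref{diag} gives
\[
\beta_i\le\sum_{j=0}^{i-1}\binom{i+1}{i-1-j}d^j_M(-j)=\Delta.
\]
Put $\tau=(\Delta+2)^{f_{n-1}}-3\ge-1$. Since
$H_i(X)\cong K^i(M)_{\ge i-1}$, we have
\[\reg(K^i(M))\le\max\{\reg(H_i(X)),\,i-2\}.\]
It thus suffices to show that $\reg(H_i(X))\le\tau+i$. This is clear if
$\Delta=0$, so let $\Delta\ge1$. Then $\tau\ge0$.

The maps $\partial_{i+1}$ and $\partial_i$ are matrices of linear forms of
rank at most $\beta_i\le\Delta$. Their targets are generated in degrees
$i-1$ and $i-2$. Theorem \ref{pres} with $\rho=\Delta$ and $\delta=1$
yields
\[
\reg(\coker\partial_{i+1})\le\tau+i-1,\qquad
\reg(\coker\partial_i)\le\tau+i-2.
\]
The second inequality gives $\reg(\im\partial_i)\le\tau+i-1$. Now the exact
sequence
\[
0\to H_i(X)\to\coker\partial_{i+1}\to\im\partial_i\to0
\]
shows that $\reg(H_i(X))\le\tau+i$.
\end{proof}

The determinants in Lemma \ref{step} require a base field. For arbitrary
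$R_0$ we refine the hyperplane section argument of \cite{BJL} instead. The
next lemma replaces its induction on the dimension.

\begin{lem}\label{gens}
If $\beg(N)\ge1$ and $i\ge1$, then
\[
\gendeg(K^i(N))\le
\max\bigl\{i-1,\ \max_{0\le q<i}\bigl(\reg(K^q(N))+i-q+1\bigr)\bigr\}.
\]
\end{lem}

\begin{proof}
Let $\mathbf z$ be a sequence of linear forms generating $R_+$. Koszul
cohomology with respect to $\mathbf z$ is $R_+$-torsion. So the
Koszul--\v Cech double complex gives a spectral sequence
$H^p(\mathbf z;H^q_{R_+}(N))\Rightarrow H^{p+q}(\mathbf z;N)$. Its Matlis
dual has
\[E^2_{p,q}=H_p(\mathbf z;K^q(N)),\qquad E^2_{0,i}=K^i(N)/R_+K^i(N).\]
As $H^i(\mathbf z;N)$ is a subquotient of a sum of copies of $N(i)$, we
have $\en(E^\infty_{0,i})\le i-1$. The differentials arriving at the
position $(0,i)$ start from subquotients of
$H_{i-q+1}(\mathbf z;K^q(N))$ with $q<i$.

It remains to recall that $\en(H_p(\mathbf z;K))\le\reg(K)+p$ for every
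finitely generated graded module $K$. Indeed, by the same double complex,
$H_p(\mathbf z;K)$ is filtered by subquotients of the modules
$H_{p+q}(\mathbf z;H^q_{R_+}(K))$.
\end{proof}

\begin{thm}\label{artin}
Let $R_0$ be any Artinian local ring.
\begin{enumerate}
\item[(a)] For $i\ge2$ we have
$\reg(K^i(M))\le(2\Delta_i(M)+2)^{2^{i-1}}+i-1$. If $\dim(M)=i$, the
exponent $2^{i-1}$ can be replaced by $2^{i-2}$.
\item[(b)] $\reg(K^1(M))\le\max\{d^0_M(0),\,1-\beg(M)\}$.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that the residue field is infinite.

(a) Fix an integer $w\ge0$, and define $u_0=1$, $\lambda_0=w$ and
\[
u_i=u_{i-1}+1+w+\lambda_{i-1},\qquad\lambda_i=u_i(w+\lambda_{i-1}).
\]
Then $u_1=2w+2$, and $u_{i+1}=u_i^2-u_iu_{i-1}+w+1\le u_i^2$ for $i\ge1$.
Thus $u_i\le(2w+2)^{2^{i-1}}$ for $i\ge1$.

Write $y_q(N)=\length K^q(N)_{q-1}$. We show by induction on $i\ge0$: if
$\beg(N)\ge1$ and $\sum_{q=0}^i\binom iqy_q(N)\le w$, then
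\begin{equation}\label{ind}
\reg(K^i(N))\le u_i+i-2,\qquad
\length\Gamma(K^i(N))_{\ge i-1}\le\lambda_i.
\end{equation}
For $i=0$ this holds because $K^0(N)$ has finite length and vanishes in
degrees $\ge0$.

Let $i\ge1$. We may assume that $\Gamma(N)=0$. Choose $l\in R_1$ filter
regular on $N$ and on all $K^q(N)$. Put $N'=N/lN$, $K=K^i(N)$ and
$t=u_{i-1}+i-1$. By \eqref{seq} we have $y_q(N')\le y_q(N)+y_{q+1}(N)$. So
\eqref{ind} holds for both $N$ and $N'$ at all indices below $i$. From
\eqref{seq} with $q=i-1$ we get
\begin{equation}\label{quot}
\reg(K/lK)\le1+\max\{\reg(K^{i-1}(N')),\,\reg(K^{i-1}(N))+1\}\le t.
\end{equation}
From \eqref{seq} with $q=i$ and Lemma \ref{gens} we get
\[\gendeg(0:_Kl)\le\gendeg(K^i(N'))\le t.\]

As $l$ is regular on $K/\Gamma(K)$, the module $\Gamma(K)/l\Gamma(K)$
embeds into $\Gamma(K/lK)$. By \eqref{seq} the latter embeds into
$\Gamma(K^{i-1}(N'))(-1)$. Hence
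\[h^0_K(s)\le h^0_K(s-1)+h^0_{K^{i-1}(N')}(s-1)\qquad\text{for all }s.\]
Summing up, we obtain
\[
h^0_K(s)\le y_i(N)+\lambda_{i-1}\le w+\lambda_{i-1}
\qquad\text{for all }s\ge i-1.
\]
Now \eqref{mum} gives $\reg(K)\le t+w+\lambda_{i-1}=u_i+i-2$. So
$\Gamma(K)_{\ge i-1}$ has at most $u_i$ nonzero components, and its length
is at most $\lambda_i$. This proves \eqref{ind}.

By \eqref{diag} and the inequality $\binom i{j+1}\le\binom{i+1}{j+2}$, we
may take $N=M^\circ$ and $w=\Delta_i(M)$. This gives the first assertion.
If $\dim(M)=i$, then $K$ has positive depth, and
$\reg(K)\le u_{i-1}+i-1$ by \eqref{hyp} and \eqref{quot}.

(b) Let $N=M^\circ$, $K=K^1(N)$, and take $l$ and $N'$ as above. The module
$(K/lK)(1)$ embeds into $K^0(N')$, so $\reg(K/lK)\le0$. Lemma \ref{gens},
applied to $N'/\Gamma(N')$, gives $\gendeg(K^1(N'))\le0$. Hence
$\gendeg(0:_Kl)\le0$. By \eqref{mum} and \eqref{diag} we obtain
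$\reg(K)\le\length(K_0)=d^0_M(0)$, and \eqref{Kone} finishes the proof.
\end{proof}

\section{Bounds in terms of $\reg^2(M)$ and Bounds for Postulation Numbers}

We record the resulting forms of \cite[Theorems 4.2 and 5.3]{BJL}.

\begin{defin}
For $i\ge2$ and $x\ge0$ put $B_i(x)=(x+2)^{f_i}+i-3$ if $R_0$ contains a
field, and $B_i(x)=(2x+2)^{2^{i-1}}+i-1$ otherwise.
\end{defin}

\begin{cor}\label{reg2}
Let $i\ge2$ and let $r$ be an integer with $\reg^2(M)\le r$. Then
\[\reg(K^i(M))\le B_i\Bigl(\tbinom{i+1}2\,p_M(r)\Bigr)-r.\]
If $\dim(M)=i$, the exponents $f_i$ and $2^{i-1}$ in $B_i$ can be replaced
by $f_{i-1}$ and $2^{i-2}$.
\end{cor}

\begin{proof}
For $j\ge1$ we have $d^j_M(s)=0$ whenever $s\ge r-j$. So the diagonal of
$M(r)$ is $(p_M(r),0,0,\dots)$. Apply Theorems \ref{main} and \ref{artin}
to $M(r)$, and use $K^i(M(r))=K^i(M)(-r)$.
\end{proof}

The function $d^j_M$ agrees with a polynomial in all sufficiently negative
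degrees. The \emph{cohomological postulation number} $\nu^j_M$ is the
infimum of the degrees in which the two differ.

\begin{cor}\label{post}
We have $\nu^0_M\ge-d^0_M(0)$, and
$\nu^j_M\ge-B_{j+1}(\Delta_{j+1}(M))$ for $j\ge1$.
\end{cor}

\begin{proof}
For $s\ge0$ we have $d^j_M(-s)=\length K^{j+1}(M^\circ)_s$. The Hilbert
function of a module agrees with its Hilbert polynomial in all degrees
above the regularity. Now apply Theorems \ref{main} and \ref{artin} to
$M^\circ$.
\end{proof}

\section{Bounding the Exponents from Below}

In this section $k$ is any field. Recall that $\gamma(a)$ is the largest
product of positive integers with sum $a$, where $\gamma(0)=1$. We simulate
one relation of high degree by a few relations of low degree in more
variables.

\begin{defin}
Let $B=k[z,y_1,\dots,y_a]$ and $P\ge1$. A \emph{system of level $P$} is a
$B$-module $E$, together with a finite presentation and two distinguished
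generators $e,e'$, subject to two conditions.
\begin{enumerate}
\item[(i)] Each relation has the form $u=\mu u'$, where $u,u'$ are
generators and $\mu$ is $1$, a variable, or the $P$-th power of a variable.
\item[(ii)] The graph with the generators as vertices and the relations as
edges is connected.
\end{enumerate}
The \emph{size} of $E$ is the total number of generators and relations. Put
\[W(E)=\{(\alpha,\alpha')\in B^2\mid\alpha e+\alpha'e'=0\}.\]
We say that $E$ \emph{computes} the integer $Q$ if the substitution
$y_1=\dots=y_a=0$ maps $W(E)$ onto $k[z]\cdot(1,-z^Q)$.
\end{defin}

\begin{lem}\label{compress}
Let $g\ge2$ and $P\ge1$. If a system $E$ of level $P^g$ over $B$ computes
$Q$, then so does a system $E'$ of level $P$ over $B[t_0,\dots,t_{g-1}]$,
whose size is bounded in terms of $g$ and the size of $E$.
\end{lem}

\begin{proof}
Replace each relation $u=v^{P^g}u'$, where $v$ is a variable, by a new
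generator $h$ and the relations
\begin{gather*}
u=t_{g-1}^P\,t_0^{(g-2)P}h,\qquad u'=t_0^{(g-1)P}h,\\
t_1h=v^Pt_0h,\qquad t_jt_0^Ph=t_{j-1}^Pt_0h\quad(2\le j\le g-1).
\end{gather*}
Different relations get different generators $h$, but all use the same
variables $t_j$. Let $E'$ be the resulting module. Each monomial above is a
product of at most $g$ factors which are variables or $P$-th powers of
variables. Introducing generators for the partial products turns $E'$ into
a system of level $P$ of bounded size, without changing the module. We
continue to work with the displayed presentation.

For $1\le j\le g-1$ we have in $E'$
\[
t_j\,t_0^{(j-1)P}h=v^{P^j}t_0^{(j-1)P+1}h,\qquad
t_j^P\,t_0^{(j-1)P}h=v^{P^{j+1}}t_0^{jP}h.
\]
Indeed, for $j=1$ the first identity is a defining relation. The second
identity follows by applying the first one $P$ times. Together with the
relation $t_{j+1}t_0^Ph=t_j^Pt_0h$ it gives the first identity for $j+1$.
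For $j=g-1$ the second identity reads $u=v^{P^g}u'$. So there is a
$B$-linear map $\iota\colon E\to E'$ which fixes the old generators.

Grade $E'$ by giving degree $0$ to $B$ and to the old generators, degree
$1$ to each $t_j$, and degree $-(g-1)P$ to each $h$. All relations are
homogeneous. The $B$-module $E'_0$ is generated by the old generators and
the elements $t^\alpha h$ with $|\alpha|=(g-1)P$. Its relations are those
multiples of the defining relations by monomials in the $t_j$ which have
degree $0$. Fix the old generators and send
\[
t^\alpha h\longmapsto
v^{\alpha_1P+\alpha_2P^2+\dots+\alpha_{g-1}P^{g-1}}\,u'\in E.
\]
The first two displayed relations become $u=v^{P^g}u'$ and $u'=u'$. In each
multiple of the other ones, both sides have the same image. So we obtain a
left inverse $E'_0\to E$ of $\iota$, and $\iota$ is injective.

It follows that the graded module $W(E')$ has degree zero part $W(E)$. Its
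parts of positive degree vanish when all $t_j$ are set to zero. Hence $E'$
computes $Q$.
\end{proof}

\begin{thm}\label{lower}
For each $i\ge1$ there is a constant $C_i$ with the following property. For
each $\ell\ge1$ there is a finitely generated graded module $M$ of
dimension $i+1$ over the polynomial ring in $i+1$ variables over $k$, with
\[
\beg(M)=\reg(M)=0,\qquad d^0_M(0)\le C_i\,\ell,\qquad
d^j_M(-j)=0\ \text{ for }j\ge1,
\]
such that $\reg(K^i(M))\ge\ell^{\gamma(i-1)}$ and
$\reg(K^{i+1}(M))\ge\ell^{\gamma(i-1)}$.
\end{thm}

\begin{proof}
Put $a=i-1$ and $Q=\ell^{\gamma(a)}$. The single relation $e=z^Qe'$ defines
a system of level $Q$ over $k[z]$ which computes $Q$. If $a\ge2$, write
$a=g_1+\dots+g_r$ with all $g_j\ge2$ and $g_1\cdots g_r=\gamma(a)$, and
apply Lemma \ref{compress} with $g=g_1,\dots,g_r$ in turn. If $a=1$, just
adjoin a variable. In all cases we get a system of level $\ell$ over
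$k[z,y_1,\dots,y_a]$ which computes $Q$ and whose size is bounded in terms
of $i$. Replace each relation $u=v^\ell u'$ by a chain of $\ell$ relations
with coefficient $v$. This yields a system $E$ of level $1$ which computes
$Q$ and has at most $C_i\ell-2$ relations, for a suitable $C_i$.

Let $A=k[w,z,y_1,\dots,y_a]$, and let $F$ be the free $A$-module on the
generators of $E$, placed in degree $0$. Define
$\varphi\colon A(-1)^b\to F$, with $b\le C_i\ell$, by the following
columns: $wu-vu'$ for each relation $u=vu'$, then $wu-wu'$ for each
relation $u=u'$, and finally $we$ and $we'$.

Setting $w=1$ is an exact operation on graded modules. After it, the last
two coordinates of the elements of $\ker\varphi$ form the module $W(E)$.
Setting also $y_1=\dots=y_a=0$, we see that any homogeneous generating set
of $\ker\varphi$ contains an element whose last coordinate specializes to a
nonzero multiple of $z^Q$. Hence
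\[
\reg(\ker\varphi)\ge\gendeg(\ker\varphi)\ge Q+1,
\qquad\text{and so}\qquad\reg(\coker\varphi)\ge Q-1.
\]

By condition (ii), $\coker\varphi$ is a torsion module. So the transpose of
$\varphi$ is injective, and we define $M$ by the linear resolution
\[0\to F^*(-1)\to A^b\to M\to0.\]
Then $\beg(M)=\reg(M)=0$ and $\depth(M)\ge i\ge1$. Therefore $d^0_M(0)=b$,
and the other diagonal values vanish. Dualizing the resolution gives
\[
K^i(M)\cong(\coker\varphi)(-i),\qquad K^{i+1}(M)\cong(\ker\varphi)(-i)\ne0.
\]
All assertions follow.
\end{proof}

\begin{rem}\label{gap}
(A) For $i\ge 1$ let $\varepsilon_i$ be the infimum of all $\varepsilon$
for which $\reg(K^i(M))=O(x^\varepsilon)$ holds uniformly, for base rings
containing a field and modules with $\beg(M)\ge0$ and all diagonal values
$\le x$. Theorems \ref{main}, \ref{artin}(b) and \ref{lower} give
$\gamma(i-1)\le\varepsilon_i\le f_i$. The first values are
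\[
\begin{array}{c|cccccccc}
i&1&2&3&4&5&6&7&8\\\hline
\gamma(i-1)&1&1&2&3&4&6&9&12\\
f_i&1&1&2&3&5&8&13&21
\end{array}
\]
So $\varepsilon_i=f_i$ for $i\le4$. Likewise the exponent $f_{d-1}$ for the
canonical module $K^d(M)$ is optimal in dimensions $2\le d\le5$, and the
exponent in Theorem \ref{pres} is optimal for $n\le5$.

(B) Two questions remain open. The first is the value of $\varepsilon_i$
for $i\ge5$. We have shown only that it grows exponentially, at a rate
between $3^{1/3}=1.442\ldots$ and $(1+\sqrt5)/2=1.618\ldots$. The second is
whether Theorem \ref{main} holds when $R_0$ contains no field.
\end{rem}

\end{document}
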